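\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A Nonlinear Stone Theorem:\\ Semilinear Coordinates for Smooth Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we determine the generators of all continuous one-parameter groups of diffeomorphisms of a separable Hilbert space and, locally, of an arbitrary Banach manifold. The standard source of such groups is the semilinear equation
\begin{equation}\label{sl}
\dot u=Au+f(u),
\end{equation}
in which $A$ generates a strongly continuous linear group on a Banach space $E$ and $f$ is a smooth map from $E$ into the same space $E$. Its solutions depend smoothly on the initial value, but in general only continuously on time, see \cite{Se}. The problem is whether, up to a change of variables, there are any other flows of this kind. It comes up in several places.\\

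\noindent $\bullet$ Flows which are smooth in space and continuous in time were studied by Chernoff and Marsden \cite{CM1,CM2} as a framework for infinite-dimensional Hamiltonian systems. They showed that the generator is an ordinary vector field if the linearized flow is norm continuous in time. This hypothesis excludes equations with an unbounded linear part. For nonlinear contraction semigroups in Hilbert space the generators are completely described in \cite{Ko,CP}. We know of no corresponding description for groups of diffeomorphisms.\\

\noindent $\bullet$ Many dispersive equations have a smooth solution map although their nonlinearity does not map the phase space into itself. The Korteweg--de Vries equation is an example, \cite{KPV}. The regularity of the solution map is commonly used as a definition of semilinear behavior, see \cite{Tz}. Changes of variables which actually improve the nonlinearity have been constructed one equation at a time, by normal forms and gauge transformations, as in \cite{Sh,BIT,GKO,CCR}.\\

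\noindent $\bullet$ In finite dimensions every $C^k$ flow is $C^k$ conjugate to the flow of a $C^k$ vector field, by Hart \cite{Ha}. In Banach spaces Flato, Pinczon and Simon \cite{FPS} treated analytic actions near a fixed point by averaging against the linearized action. Away from fixed points the linearizations do not form a group, and no linear operator is given to begin with. Similarly, the flow box theorem is known in Banach spaces for everywhere defined vector fields, down to Lipschitz regularity \cite{CB}, but its usual proof differentiates the flow in time.\\

We shall show that there are no other flows. Every continuous one-parameter group of $C^\infty$ diffeomorphisms of a separable Hilbert space is conjugate, by a diffeomorphism of the whole space, to the flow of an equation \eqref{sl} with $A$ skew-adjoint and $f$ of class $C^\infty$ (Theorem \ref{global}). Locally the reduction to \eqref{sl} holds around every point of every Banach manifold, in each class from $C^1$ to real analytic, and without loss of derivatives (Theorem \ref{local}). The operator $A$ is unique up to similarity and bounded perturbation (Theorem \ref{class}). Near a non-stationary point the nonlinearity can be reduced to a constant, and this leads to a local classification (Theorem \ref{box}). For symplectic flows the reduction can be carried out in Darboux coordinates (Theorem \ref{ham}). The local theorem is false for semiflows and for Lipschitz flows (Remark \ref{sharp}).

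There are two main steps. The first, in Section 2, produces a linear group out of the linearized flow along an arbitrary continuous orbit. It is applied in Section 3 to the local theory. The second, in Section 4, spreads one semilinear chart over the whole space by means of an auxiliary flow which preserves the semilinear form.

\section{Flows in Banach Spaces}
We first fix the class of flows and develop the linear theory. Then we show that smoothness of the individual time-$t$ maps is automatically uniform in $t$. All Banach spaces are real, $k\in\{1,2,\dots,\infty,\omega\}$, and smooth means $C^\infty$.

\subsection{Flows and Semilinear Equations}
\begin{defn}
Let $M$ be a Hausdorff Banach manifold of class $C^k$. A {\bf flow} on $M$ is a continuous map $(t,x)\mapsto F_t(x)\in M$, defined on an open set ${\mathcal D}\subset\R\times M$, with the following properties.
\begin{itemize}
\item ${\mathcal D}_x=\{t\mid (t,x)\in{\mathcal D}\}$ is an interval containing $0$, and $F_0(x)=x$.
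\item If $s\in{\mathcal D}_x$, then ${\mathcal D}_{F_s(x)}={\mathcal D}_x-s$ and $F_t(F_s(x))=F_{t+s}(x)$.
\end{itemize}
The flow is {\bf spatially $C^k$} if for every fixed $t$ the map $F_t$ is of class $C^k$.
\end{defn}

Thus flows may be incomplete, and they can be restricted to open subsets. No differentiability in $t$ is assumed.

By a {\bf generator} we always mean the generator $A$ of a strongly continuous group $e^{tA}$ of bounded operators. If $V\subset E$ is open and $f:V\to E$ is $C^k$, then the {\bf mild solutions} of \eqref{sl} are the continuous curves satisfying
\begin{equation}\label{mild}
u(t)=e^{tA}u(0)+\int_0^te^{(t-s)A}f(u(s))\,ds.
\end{equation}
We use the following standard facts, see \cite{Se,Pa}. Mild solutions are unique and form a flow on $V$, which is spatially $C^k$ by the implicit function theorem. If $B$ is bounded, then $A+B$ is a generator and $\norm{e^{t(A+B)}-e^{tA}}=O(|t|)$ as $t\to0$. Moreover, the pair $(A+B,f-B)$ has the same mild solutions as $(A,f)$.

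\begin{defn}
A $C^k$ chart $\varphi:U\to V\subset E$ is {\bf semilinear} with {\bf principal part} $A$ if there is a $C^k$ map $f:V\to E$ such that $\varphi$ carries all orbits in $U$ to mild solutions of \eqref{sl}.
\end{defn}

We fix a smooth function $\rho\geq0$ supported in $(-1,1)$ with $\rho(0)>0$ and $\int\rho=1$, and put $\rho_\varepsilon(t)=\varepsilon^{-1}\rho(t/\varepsilon)$. Integrals of operators are taken in the strong sense. If $N(t)$ is a strongly continuous family of bounded operators, then it is locally bounded, and therefore
\begin{equation}\label{conv}
s\mapsto\int\rho_\varepsilon(t-s)N(t)\,dt\quad\text{is smooth in the operator norm.}
\end{equation}
A vector $c$ is a {\bf smooth vector} of $A$ if $t\mapsto e^{tA}c$ is smooth. The averages $\int\rho_\varepsilon(t)e^{tA}c\,dt$ show that smooth vectors are dense.

\subsection{Linear Theory}
\begin{defn}
Generators $A_1$ on $E_1$ and $A_2$ on $E_2$ are {\bf equivalent} if there is an isomorphism $W:E_1\to E_2$ such that $W(\dom A_1)=\dom A_2$ and $WA_1W^{-1}-A_2$ is bounded.
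\end{defn}

The next three lemmas are known, and we include their short proofs. The first is the averaging argument of \cite{BR,BHR}, the second is in \cite{Haa}, and the third uses Kato's commutator \cite{Ka}.

\begin{lem}\label{intertwine}
If $N:E_1\to E_2$ is an isomorphism and $\norm{Ne^{tA_1}-e^{tA_2}N}\to0$ as $t\to0$, then $A_1$ and $A_2$ are equivalent.
\end{lem}
\begin{proof}
For small $\varepsilon$ the operator $W=\int\rho_\varepsilon(t)e^{-tA_2}Ne^{tA_1}dt$ is close to $N$, hence invertible. By \eqref{conv}, $W(s)=e^{-sA_2}We^{sA_1}$ is smooth in norm. Divide the identity
$$
W(e^{sA_1}v-v)=(e^{sA_2}-I)Wv+e^{sA_2}(W(s)-W)v
$$
by $s$ and let $s\to0$. It follows that $v\in\dom A_1$ if and only if $Wv\in\dom A_2$, and that $WA_1=A_2W+W'(0)$.
\end{proof}

\begin{lem}\label{skew}
Every generator on a Hilbert space is equivalent to a skew-adjoint operator on that space.
\end{lem}
\begin{proof}
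The inner product $(u,v)=\int_0^1\langle e^{tA}u,e^{tA}v\rangle dt$ is equivalent to the given one. For $u,v\in\dom A$ we have
$$
(Au,v)+(u,Av)=\langle e^Au,e^Av\rangle-\langle u,v\rangle=2(Bu,v),
$$
where $B$ is bounded and symmetric for $(\cdot,\cdot)$. Hence $e^{t(A-B)}$ preserves $(\cdot,\cdot)$. Conjugating by a linear isometry between the two inner products we obtain an orthogonal group, whose generator is skew-adjoint.
\end{proof}

\begin{lem}\label{commute}
Let $A$ be a generator and $Q$ a bounded projection such that $Q(s)=e^{-sA}Qe^{sA}$ is differentiable in norm. Then there is a bounded operator $B$ such that $e^{t(A+B)}$ commutes with $Q$.
\end{lem}
\begin{proof}
Let $K=Q'(0)$. Differentiating $e^{sA}Qv=Q(-s)e^{sA}v$ we see that $Q$ preserves $\dom A$ and that $QA-AQ=K$ there. From $Q(s)^2=Q(s)$ we get $KQ+QK=K$, and hence $QKQ=0$. Therefore $B=KQ-QK$ satisfies $QB-BQ=-K$. Thus $Q$ commutes with $A+B$, and so with its group.
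\end{proof}

We come to the main result of the linear theory. Embedding an approximate representation into a regular representation is a familiar device in the stability theory of representations, see for example \cite{GH}. Here the family is given only for small times, and it acts on an arbitrary Banach space.

\begin{prop}\label{key}
Let $L:[-T,T]\to{\mathcal L}(E)$ be strongly continuous with $L(0)=I$, and assume that
\begin{equation}\label{almost}
\sup_{|t|\leq T/2}\norm{L(t+s)-L(t)L(s)}\to0\quad\text{as } s\to0.
\end{equation}
Then there is a generator $A$ on $E$ such that
$$
\limsup_{t\to0}\norm{e^{-tA}L(t)-I}<1.
$$
\end{prop}
\begin{proof}
Let $Y=C_0(\R,E)$, with the strongly continuous group of isometries $(S_sw)(t)=w(t+s)$. Choose a smooth function $\chi$ supported in $(-T/2,T/2)$ and equal to $1$ near $0$. Define bounded operators $J:E\to Y$ and $P:Y\to E$ by
$$
(Jv)(t)=\chi(t)L(t)v,\qquad Pw=w(0).
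$$
Then $PS_tJ=L(t)$ for small $t$. In particular $PJ=I$, so that $p=JP$ is a projection with $(I-p)J=0$. For small $s$ the function $S_sJv-JL(s)v$ vanishes outside $[-T/2,T/2]$, and on this interval it equals
$$
(\chi(t+s)-\chi(t))L(t+s)v+\chi(t)\bigl(L(t+s)-L(t)L(s)\bigr)v.
$$
Since $L$ is bounded, \eqref{almost} gives $\norm{S_sJ-JL(s)}\to0$. Consequently,
\begin{equation}\label{inv}
\norm{(I-p)S_sJ}\to0\quad\text{as } s\to0.
\end{equation}

The projections $p_s=S_{-s}pS_s$ are in general only strongly continuous in $s$. We shall replace $p$ by a projection whose translates are smooth in norm. Put
$$
R=\int\rho_\varepsilon(s)p_s\,ds,
$$
so that $\norm R\leq\norm p$. In the following, limits are in the operator norm as $\varepsilon\to0$. From \eqref{inv} and the identities
$$
(p_s-I)J=-S_{-s}(I-p)S_sJ,\qquad (I-p)p_s=\bigl((I-p)S_{-s}J\bigr)PS_s
$$
we obtain $(R-I)J\to0$ and $(I-p)R\to0$. Hence
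$$
R^2-R=(R-I)JPR+(R-I)(I-p)R\to0.
$$
For small $\varepsilon$ we can therefore define, by the binomial series,
\begin{equation}\label{Q}
Q=\tfrac12I+\bigl(R-\tfrac12I\bigr)\bigl(I+4(R^2-R)\bigr)^{-1/2}.
\end{equation}
Since $(2R-I)^2=I+4(R^2-R)$, we have $(2Q-I)^2=I$, so that $Q$ is a projection. Moreover, $Q-R\to0$, whence
\begin{equation}\label{QJ}
QJ\to J,\qquad (I-p)Q\to0,
\end{equation}
and $\norm Q$ stays bounded. By \eqref{conv}, $S_{-s}RS_s$ is smooth in $s$ in the operator norm. The operator $S_{-s}QS_s$ is obtained from it by the series \eqref{Q}, and is therefore also smooth in norm.

Let $Z=Q(Y)$. We claim that $P:Z\to E$ is an isomorphism for small $\varepsilon$. By \eqref{QJ} we have $PQJ\to I$, so that $J'=QJ(PQJ)^{-1}$ is a right inverse, and $J'\to J$. If $z\in Z$ and $Pz=0$, then $z=(I-p)Qz$, which forces $z=0$ by \eqref{QJ}. This proves the claim. We now fix $\varepsilon$ so small that, in addition,
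$$
\norm{J'}\,\norm{J'-J}<1.
$$

By Lemma \ref{commute} there is a strongly continuous group $\tilde S_t$ on $Y$ which preserves $Z$ and satisfies $\norm{\tilde S_t-S_t}=O(|t|)$. Transporting its restriction to $Z$ back to $E$, we obtain a strongly continuous group
$$
e^{tA}=P\tilde S_tJ'=PS_tJ'+O(|t|).
$$
As $t\to0$ we have $\limsup\norm{e^{-tA}}\leq\norm{J'}$ and $\limsup\norm{L(t)-e^{tA}}\leq\norm{J-J'}$. Since $e^{-tA}L(t)-I=e^{-tA}(L(t)-e^{tA})$, the proof is complete.
\end{proof}

\subsection{The Orbit Map}
Chernoff and Marsden \cite{CM1} used Baire's theorem to show that the linearized flow is strongly continuous. We need the following stronger statement, which is proved in the same spirit.

\begin{prop}\label{orbit}
Let $F$ be a spatially $C^k$ flow on an open subset of $E$, and let $U$ be an open set with $(-2T,2T)\times U\subset{\mathcal D}$. Then the {\bf orbit map}
$$
U\to C([-T,T],E),\qquad x\mapsto(t\mapsto F_t(x)),
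$$
is of class $C^k$.
\end{prop}
\begin{proof}
Fix $x\in U$ and a finite $m\leq k$, and let $\Lambda=(-2T,2T)$. Call $t_0\in\Lambda$ good if, for $1\leq j\leq m$, the norms $\norm{D^jF_t(x)}$ are bounded for $t$ near $t_0$ and
$$
\norm{D^jF_t(y)-D^jF_t(x)}\to0\quad\text{as }(t,y)\to(t_0,x).
$$

We first show that a good time exists. For large $n$ let $B_n\subset U$ be the open ball of radius $1/n$ around $x$. Let $C_{n,i}$ be the set of $t\in\Lambda$ such that
$$
\norm{D^jF_t(y)}\leq n,\qquad\norm{D^jF_t(y)-D^jF_t(y')}\leq1/i
$$
for all $y,y'\in B_n$ and $1\leq j\leq m$. The iterated differences of $F_t$ satisfy
$$
\Delta_{h_1}\cdots\Delta_{h_j}F_t(y)=\int_{[0,1]^j}D^jF_t\Bigl(y+\sum_ls_lh_l\Bigr)(h_1,\dots,h_j)\,ds.
$$
Hence the inequalities defining $C_{n,i}$ are equivalent to the corresponding inequalities for these differences, divided by $\prod\norm{h_l}$, over all parallelepipeds in $B_n$. The differences are continuous in $t$, so $C_{n,i}$ is closed in $\Lambda$. For fixed $i$ these sets cover $\Lambda$. By Baire's theorem the union over $n$ of their interiors is open and dense. Again by Baire's theorem some $t_0$ lies in this union for every $i$, and such a $t_0$ is good.

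Next let $t_1\in\Lambda$ be arbitrary and put $G=F_{t_1-t_0}$. For $(t,y)$ near $(t_1,x)$ we have $F_t(y)=G(F_{t'}(y))$, where $t'=t-t_1+t_0$. By the chain rule, $D^jF_t(y)$ is a fixed polynomial in the quantities $D^lG(F_{t'}(y))$ and $D^lF_{t'}(y)$ with $l\leq j$. As $(t,y)\to(t_1,x)$, the former converge in norm to $D^lG(F_{t_0}(x))$. The latter stay bounded and differ by $o(1)$ from $D^lF_{t'}(x)$. Hence $t_1$ is good.

By compactness of $[-T,T]$ we conclude that $D^jF_t(x)$ is bounded in $t$, and that $D^jF_t(y)\to D^jF_t(x)$ uniformly in $t$ as $y\to x$. This holds at every $x\in U$. By the mean value theorem the orbit map is $C^m$ into the space of bounded functions $[-T,T]\to E$. It takes its values in the closed subspace of continuous functions, so it is $C^m$ into that subspace. This settles the cases $k\leq\infty$, for every compact subinterval of $\Lambda$.

If $k=\omega$, we now know that $D^jF_t(x)$ is strongly continuous in $t\in\Lambda$. Hence the sets
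$$
\{t\in\Lambda\mid\norm{D^jF_t(x)}\leq j!\,n^j\text{ for all }j\geq1\}
$$
are closed, and they cover $\Lambda$. One of them contains a neighborhood of some $t_0$. Composition with the fixed analytic map $G$ gives a bound of the same form near any $t_1$. By compactness, the Taylor series of the orbit map at $x$ converges on a ball in $U$. By the identity theorem, applied for each $t$, it represents the orbit map there.
\end{proof}

\section{Semilinear Coordinates}
In this section we construct semilinear charts, show that their principal parts define an invariant of the flow, and remove the nonlinearity near non-stationary points.

\subsection{Semilinear Charts}
Once a suitable linear group is available, a chart is obtained by averaging in the manner of \cite{BM,FPS,Ha}.

\begin{lem}\label{average}
Let $F$ be a spatially $C^k$ flow on an open subset of $E$ containing $x_0$, and let $A$ be a generator on $E$ with
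\begin{equation}\label{close}
\limsup_{t\to0}\norm{e^{-tA}DF_t(x_0)-I}<1.
\end{equation}
Then for small $\varepsilon$ the map
$$
\varphi(x)=\int\rho_\varepsilon(t)e^{-tA}F_t(x)\,dt
$$
restricts to a semilinear $C^k$ chart with principal part $A$ on a neighborhood $U$ of $x_0$. If $k=\infty$, then $e^{-sA}\varphi(F_s(x))$ is a smooth function of $(s,x)$ near $\{0\}\times U$.
\end{lem}
\begin{proof}
Take $T$ and a neighborhood of $x_0$ as in Proposition \ref{orbit}, and let $\varepsilon<T/2$. Then $\varphi$ is the orbit map followed by a bounded linear map, and so it is $C^k$. By \eqref{close} we have $\norm{D\varphi(x_0)-I}<1$ for small $\varepsilon$. Hence $\varphi$ is a chart on a smaller neighborhood $U$. For small $s$ the group law gives
\begin{equation}\label{shift}
e^{-sA}\varphi(F_s(x))=\int\rho_\varepsilon(t-s)e^{-tA}F_t(x)\,dt,
\end{equation}
which proves the last assertion. For every $k$, the derivative of \eqref{shift} in $s$ at $s=0$ is the $C^k$ map
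$$
g(x)=-\int\rho_\varepsilon'(t)e^{-tA}F_t(x)\,dt.
$$
Let $x(t)$ be an orbit in $U$ and $u(t)=\varphi(x(t))$. Applying \eqref{shift} at the point $x(t)$ we find
\begin{equation}\label{duh}
\frac{d}{dt}\bigl(e^{-tA}u(t)\bigr)=e^{-tA}g(x(t)).
\end{equation}
Integration gives \eqref{mild} with $f=g\circ\varphi^{-1}$.
\end{proof}

\begin{thm}[{\bf Local Normal Form}]\label{local}
Let $k\in\{1,2,\dots,\infty,\omega\}$. A flow on a Banach manifold is spatially $C^k$ if and only if every point lies in a semilinear $C^k$ chart.
\end{thm}
\begin{proof}
Suppose that such charts exist. Covering a compact orbit segment by finitely many of them, we write $F_t$ locally as a composition of $C^k$ maps.

Conversely, let $F$ be spatially $C^k$ and work in any chart around $x_0$. By Proposition \ref{orbit} the family $L(t)=DF_t(x_0)$ is strongly continuous and bounded on some $[-T,T]$. The chain rule gives
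$$
L(t+s)-L(t)L(s)=\bigl(DF_t(F_s(x_0))-DF_t(x_0)\bigr)L(s).
$$
The derivative of the orbit map is continuous and $F_s(x_0)\to x_0$, so \eqref{almost} holds. Proposition \ref{key} provides a generator satisfying \eqref{close}, and Lemma \ref{average} provides the chart.
\end{proof}

The theorem identifies the infinitesimal generator of the flow. By \eqref{mild}, the orbit of a point $u$ of a semilinear chart is differentiable at $t=0$ exactly when $u\in\dom A$, and its velocity is then $Au+f(u)$.

\begin{rem}\label{sharp}
Neither reversibility nor differentiability can be dropped. Consider the semiflow
$$
F_t(a,v)=\bigl(a,(e^{-ant}v_n)_{n\geq1}\bigr),\qquad t\geq0,
$$
on $(0,\infty)\times\ell^2$. Its orbit map is analytic. Suppose that a $C^1$ chart $\varphi$ around $(1,0)$ brings it into the form \eqref{sl}, where $A$ generates a semigroup and $f$ is $C^1$. Linearizing at the stationary points $(a,0)$ we see that $A+Df(\varphi(a,0))$ is similar to $N_a=0\oplus\operatorname{diag}(-an)$. Hence $N_a$ is similar to $N_1+C_a$, where $\norm{C_a}\to0$ as $a\to1$. Since $N_1$ is self-adjoint, all the numbers $an$ lie within $\norm{C_a}$ of the integers. But if $0<|a-1|<1/4$, one of them has distance at least $1/4$ from the integers. This is a contradiction.

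Further, Tukia's construction \cite{Tu}, see also \cite{Ma}, gives a one-parameter group of bi-Lipschitz maps of the plane having an orbit which is not locally rectifiable. Near this orbit the group is not bi-Lipschitz conjugate to the flow of any continuous vector field.
\end{rem}

\subsection{The Principal Class}
Let $G$ be the flow of \eqref{sl}. Differentiating \eqref{mild} in the initial value we obtain, at every point $u$,
\begin{equation}\label{Ot}
\norm{DG_t(u)-e^{tA}}=O(|t|).
\end{equation}

\begin{thm}\label{class}
Let $F$ be a spatially $C^k$ flow on a connected Banach manifold. The principal parts of all its semilinear charts form one equivalence class of generators. Every member of this class is the principal part of a semilinear $C^k$ chart around every point.
\end{thm}
\begin{proof}
Consider two semilinear charts around the same point, with flows $G^1,G^2$ and transition map $\sigma$. Differentiating $\sigma\circ G^1_t=G^2_t\circ\sigma$ at a point $u$ gives
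$$
D\sigma(G^1_t(u))\,DG^1_t(u)=DG^2_t(\sigma(u))\,D\sigma(u).
$$
By \eqref{Ot} and the continuity of $D\sigma$, Lemma \ref{intertwine} applies to $N=D\sigma(u)$. Thus each point determines an equivalence class. This class is constant on the domain of a semilinear chart, hence on the whole manifold. Any equivalent generator is realized by composing a chart with an isomorphism $W$ and absorbing the bounded difference into $f$.
\end{proof}

\begin{defn}
The class in Theorem \ref{class} is the {\bf principal class} of $F$.
\end{defn}

\subsection{Flow Boxes}
If the principal class consists of unbounded operators, the flow is nowhere conjugate to a translation. The next result gives the model which replaces translations.

\begin{thm}[{\bf Flow Box Theorem}]\label{box}
Let $1\leq k\leq\infty$, let $F$ be a spatially $C^k$ flow on a connected Banach manifold, and let $x_0$ be a non-stationary point.
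\begin{itemize}
\item[(1)] There are a generator $A'$ on a Banach space $E'$ and a $C^k$ chart around $x_0$, with values in $\R\times E'$, in which the flow is
$$
(s,v)\mapsto(s+t,e^{tA'}v).
$$
If the orbit of $x_0$ is a $C^k$ curve, the chart can be chosen to send $x_0$ to $(0,0)$.
\item[(2)] Let $(\tilde F,\tilde x_0)$ be a second such pair, and assume that the orbits of $x_0$ and $\tilde x_0$ are $C^k$ curves. Then the germs of $F$ at $x_0$ and of $\tilde F$ at $\tilde x_0$ are $C^k$ conjugate if and only if the two principal classes agree.
\end{itemize}
\end{thm}

Note that by (1) the points having $C^k$ orbits are dense among the non-stationary points.

\begin{proof}
We work in a semilinear chart with flow $G$, principal part $A$ and base point $u_0$, and take $T$ as in Proposition \ref{orbit}.

We begin with the time coordinate. The orbit of $u_0$ is not constant on $(-T/2,T/2)$, so there is a $\lambda\in E^*$ for which $\lambda(G_t(u_0))$ is not constant there. The two linear maps
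$$
r\mapsto\int r'(t)\lambda(G_t(u_0))\,dt,\qquad r\mapsto\int r(t)\,\lambda\circ DG_t(u_0)\,dt
$$
on $C_c^\infty(-T/2,T/2)$ are nonzero, the second one because $DG_0(u_0)=I$. Choose $r$ outside both kernels and put
$$
\gamma(s,u)=\int r(t+s)\lambda(G_t(u))\,dt.
$$
This function is $C^k$ near $(0,u_0)$, and both its partial derivatives are nonzero at that point. For small $a$ it satisfies $\gamma(s+a,G_a(u))=\gamma(s,u)$. By the implicit function theorem, the equation $\gamma(\tau(u),u)=\gamma(0,u_0)$ defines a $C^k$ function $\tau$ near $u_0$ with
$$
\tau(u_0)=0,\qquad d\tau(u_0)\neq0,\qquad\tau(G_a(u))=\tau(u)+a.
$$

Next we split off a line from $E$. Choose a smooth vector $c$ with $d\tau(u_0)c\neq0$. Choose a functional of the form $\mu=\int\rho_\delta(t)\,\mu_0\circ e^{tA}dt$ with $\mu(c)=1$. Then $\pi=I-\mu(\cdot)c$ is a projection onto $E'=\ker\mu$, and $e^{-sA}\pi e^{sA}$ is smooth in norm. Let $B$ be given by Lemma \ref{commute}, and let $e^{tA'}$ be the restriction of $e^{t(A+B)}$ to $E'$. By \eqref{Ot},
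\begin{equation}\label{pi}
\norm{e^{-tA'}\pi DG_t(u_0)-\pi}=O(|t|).
\end{equation}

Now define, for small $\varepsilon$ and for $u$ near $u_0$,
$$
\psi(u)=\int\rho_\varepsilon(\tau(u)+t)\,e^{-tA'}\pi G_t(u)\,dt.
$$
This map is $C^k$, and a translation of the variable $t$ shows that $\psi(G_a(u))=e^{aA'}\psi(u)$ for small $a$. For $h\in\ker d\tau(u_0)$ the derivative of the factor $\rho_\varepsilon$ does not contribute, and \eqref{pi} gives
$$
\norm{D\psi(u_0)h-\pi h}\leq C\varepsilon\norm h.
$$
Since $\ker d\tau(u_0)$ is a complement of $\ker\pi=\R c$, the projection $\pi$ maps it isomorphically onto $E'$. For small $\varepsilon$ so does $D\psi(u_0)$. Hence $(\tau,\psi)$ is a chart of the required kind. If the orbit of $u_0$ is $C^k$, then so is $s\mapsto e^{sA'}\psi(u_0)$, and we replace $\psi$ by $\psi-e^{\tau A'}\psi(u_0)$. This proves (1).

A conjugacy carries semilinear charts to semilinear charts, and so it preserves the principal class. Conversely, if the classes agree, we can use the same $E$ and $A$ for both flows by Theorem \ref{class}. We can also choose one smooth vector $c$ on which the differentials of both time coordinates are nonzero, and then the same $\mu$ and $B$. Both germs are then conjugate to the same model at $(0,0)$.
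\end{proof}

\section{Global and Symplectic Coordinates}
In this section $k=\infty$. We single out the property of the averaged charts stated at the end of Lemma \ref{average}. It is preserved by the usual constructions of differential topology, and this allows us to enlarge the charts and to adapt them to a symplectic form.

\subsection{Regular Maps and Vector Fields}
\begin{defn}
Let $F$ and $G$ be spatially smooth flows on $M$ and $N$, and let $U\subset M$ be open.
\begin{itemize}
\item A map $\psi:U\to N$ is {\bf regular} if $\psi_t(x)=G_{-t}\circ\psi\circ F_t(x)$ is smooth in $(t,x)$ near $\{0\}\times U$. For real functions we take the trivial flow on $\R$.
\item A {\bf regular chart} with principal part $A$ is a chart which is regular with respect to the linear flow $e^{tA}$ on its target.
\item A vector field $X$ on $U$ is {\bf regular} if $(F_t^*X)(x)$ is smooth in $(t,x)$ near $\{0\}\times U$.
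\end{itemize}
\end{defn}

Regularity is a local property. Compositions of regular maps are regular because $(\psi'\circ\psi)_t=\psi'_t\circ\psi_t$. The pullback of a regular vector field by a regular diffeomorphism is regular because $F_t^*\psi^*X=\psi_t^*G_t^*X$. Smooth functions of finitely many regular functions are regular. So are locally finite linear combinations of regular vector fields with regular coefficients. For a linear flow $e^{tA}$, the vector field $u\mapsto-u$ is regular, and so are the constant vector field $c$ and the translation by $c$ whenever $c$ is a smooth vector.

A regular chart $\varphi$ is semilinear, since \eqref{duh} holds with $g=\partial_t\varphi_t|_{t=0}$. Conversely, every generator in the principal class is the principal part of a regular chart around every point. Indeed, we take a semilinear chart from Theorem \ref{class} and apply Lemma \ref{average} in it, which is possible by \eqref{Ot}.

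\begin{lem}\label{flowreg}
If $X$ is a complete regular vector field on $M$, with flow $h_s$, then every $h_s:M\to M$ is regular.
\end{lem}
\begin{proof}
Fix $s$ and $x$. The trajectory of $X$ from $x$ to $h_s(x)$ is compact. Hence on a neighborhood of it, and for small $t$, the field $X_t=F_t^*X$ is defined and jointly smooth. For $(t,y)$ near $(0,x)$, the trajectory of $X_t$ starting at $y$ exists up to time $s$ and depends smoothly on $(t,y)$. The map $F_t$ carries it to the trajectory of $X$ starting at $F_t(y)$. Its endpoint is therefore $F_{-t}\circ h_s\circ F_t(y)$.
\end{proof}

Recall that a bump function on $E$ is a nonzero function with bounded support. Every Hilbert space has a smooth bump function.

\begin{lem}\label{bump}
Let $F$ be a spatially smooth flow on a Banach space $E$ which has a smooth bump function. Given $q\in E$ and a neighborhood $O$ of $q$, there is a regular function $\theta:E\to[0,1]$ supported in $O$ and equal to $1$ near $q$.
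\end{lem}
\begin{proof}
Take $T$ and an open neighborhood $U\subset O$ of $q$ as in Proposition \ref{orbit}, and a closed ball $U'\subset U$ around $q$. Choose $\varepsilon<T/2$ and a neighborhood $U''$ of $q$ with $F_t(U'')\subset U'$ for $|t|\leq\varepsilon$. Let $b\geq0$ be smooth and supported in $U''$, with $b(q)>0$. On $U$ put
$$
\beta(x)=\int\rho_\varepsilon(t)b(F_t(x))\,dt.
$$
Then $\beta(q)>0$, and $\beta$ vanishes outside $U'$, so we may extend it by zero. Composition with $b$ is a smooth map $C([-T,T],E)\to C([-T,T],\R)$. Hence the formula $\beta(F_s(x))=\int\rho_\varepsilon(t-s)b(F_t(x))\,dt$ shows that $\beta$ is regular. A suitable smooth function of $\beta$ has the desired properties.
\end{proof}

\subsection{Global Semilinear Coordinates}
We are now able to prove the main result.

\begin{thm}[{\bf Nonlinear Stone Theorem}]\label{global}
Let $E$ be a separable Banach space with a smooth bump function, and let $F$ be a spatially smooth flow on $E$. For every generator $A$ on $E$ in the principal class of $F$ there are a smooth diffeomorphism $\Phi$ of $E$ onto itself and a smooth map $f:E\to E$ such that $\Phi\circ F_t\circ\Phi^{-1}$ is the flow of
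$$
\dot u=Au+f(u).
$$
If $E$ is a Hilbert space, then $A$ can be chosen skew-adjoint.
\end{thm}
\begin{proof}
We shall construct a regular vector field which contracts $E$ into a regular chart, and then extend the chart along its flow in the classical way.

Take a regular chart $\varphi$ with principal part $A$. Its image contains a smooth vector. Subtracting this vector, and then moving the origin of the source, we may assume that $\varphi(0)=0$. The pullback of the field $u\mapsto-u$ is the regular vector field
$$
X_0(x)=-D\varphi(x)^{-1}\varphi(x)=-x+O(\norm x^2).
$$
On a neighborhood $O_0$ of $0$ it satisfies the inequality
\begin{equation}\label{radial}
\norm{X(x)+x}\leq\tfrac12\norm x.
\end{equation}
For $q\neq0$ take a regular chart $\varphi_q$ around $q$, and a smooth vector $c$ close to $-D\varphi_q(q)q$. The pullback $X_q$ of the constant field $c$ is regular and satisfies \eqref{radial} on a neighborhood $O_q$ of $q$.

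Let $\theta_q$ be the function given by Lemma \ref{bump} for $O_q$. Since $E$ is separable, there are points $q_1=0,q_2,q_3,\dots$ such that the interiors of the sets $\{\theta_{q_i}=1\}$ cover $E$. The regular functions
$$
\alpha_i=\theta_{q_i}\prod_{j<i}(1-\theta_{q_j})
$$
form a locally finite partition of unity. Hence $X=\sum_i\alpha_iX_{q_i}$ is a regular vector field on $E$. It equals $X_0$ near $0$, and by convexity it satisfies \eqref{radial} everywhere.

By \eqref{radial} and Gronwall's inequality, a trajectory of $X$ has bounded speed on bounded time intervals. It therefore converges at any finite end of its interval of definition, and so $X$ is complete. Let $h_s$ be its flow. The derivative of $e^sh_s(x)$ in $s$ has norm at most $\frac12\norm{e^sh_s(x)}$. Consequently,
\begin{equation}\label{decay}
\norm{h_s(x)}\leq e^{-s/2}\norm x\qquad\text{for }s\geq0.
\end{equation}

Choose a ball $V$ around $0$ in the image of $\varphi$, so small that $X=X_0$ on $U=\varphi^{-1}(V)$. For $s\geq0$ we then have $h_s(U)\subset U$ and $\varphi\circ h_s=e^{-s}\varphi$ on $U$. It follows that the open sets $h_{-s}(U)$ increase with $s$, and that the diffeomorphisms
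$$
\Phi^s=e^s\,\varphi\circ h_s:h_{-s}(U)\to e^sV
$$
extend one another. Their domains exhaust $E$ by \eqref{decay}, and their images exhaust $E$ as well. Together they define a diffeomorphism $\Phi$ of $E$ onto $E$.

Each $\Phi^s$ is regular, because $h_s$ is regular by Lemma \ref{flowreg}, the chart $\varphi$ is regular, and multiplication by $e^s$ commutes with $e^{tA}$. Thus $\Phi$ is a regular chart, and in particular a semilinear one. The last assertion follows from Lemma \ref{skew}.
\end{proof}

In applications the principal class can be read off from the equation linearized at a single equilibrium.

\begin{cor}
In Theorem \ref{global} assume that $F_t(0)=0$ and $DF_t(0)=e^{tA}$ for all $t$. Then the conclusion holds with this operator $A$.
\end{cor}
\begin{proof}
Condition \eqref{close} holds at $x_0=0$. By Lemma \ref{average}, $A$ belongs to the principal class.
\end{proof}

For example, the contraction argument of \cite{KPV} gives a spatially smooth flow for $u_t+u_{xxx}+uu_x=0$ on $H^s(\R)$ if $s>-3/4$. Hence there is a diffeomorphism $v=\Phi(u)$ of the whole of $H^s(\R)$ which transforms this equation into
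$$
v_t+v_{xxx}=f(v),\qquad f\in C^\infty(H^s(\R),H^s(\R)).
$$
The corollary applies in the same way to every reversible equation with a smooth flow on a separable Hilbert space which fixes $0$. It needs no information about resonances and no smallness of the data.

\subsection{Hamiltonian Flows}
By a symplectic form we mean a smooth closed $2$-form $\omega$ for which $v\mapsto\omega(v,\cdot)$ is an isomorphism at every point. The Hamiltonian vector field of a smooth function $h$ is defined by $\omega(X_h,\cdot)=dh$.

\begin{thm}\label{ham}
Let $F$ be a spatially smooth flow which preserves a symplectic form $\omega$ on a Banach manifold. Around every point there is a smooth chart in which $\omega$ is a constant form $\Omega$ and $F$ is the flow of
$$
\dot u=Au+X_h(u),
$$
where $e^{tA}$ preserves $\Omega$ and $h$ is a smooth function on the whole chart.
\end{thm}

In other words, $F$ is locally Hamiltonian, with the densely defined Hamiltonian $\frac12\Omega(Au,u)+h(u)$.

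\begin{proof}
We work near a point $u_0$ of a regular chart, with flow $G$ and principal part $A$. The maps $H_s=e^{-sA}G_s$ are jointly smooth in $(s,u)$, and $H_0$ is the identity. Since $G_s^*\omega=\omega$, the forms
\begin{equation}\label{forms}
\omega_s:=(e^{sA})^*\omega=(H_s^{-1})^*\omega
\end{equation}
are jointly smooth near $(0,u_0)$.

We recall the Moser--Weinstein construction of Darboux charts \cite{We}. Given a symplectic form $\sigma$ and a point $c$, let $\alpha$ be the primitive of $\sigma-\sigma(c)$ obtained by radial integration from $c$. Define the vector fields $Z_r$ by
$$
\bigl(\sigma(c)+r(\sigma-\sigma(c))\bigr)(Z_r,\cdot)=-\alpha.
$$
Their flow from $r=1$ to $r=0$ is a local diffeomorphism $\Psi[\sigma,c]$ which carries $\sigma$ to the constant form $\sigma(c)$. The fields $Z_r$ vanish at $c$ and depend smoothly on the data. Hence $\Psi[\omega_s,c](u)$ is defined and smooth for $(s,c,u)$ near $(0,u_0,u_0)$.

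We choose for $c$ a smooth vector sufficiently close to $u_0$. The construction commutes with linear isomorphisms, so that
$$
e^{-sA}\circ\Psi[\omega,c]\circ e^{sA}=\Psi[\omega_s,e^{-sA}c].
$$
The right-hand side is smooth in $(s,u)$. Thus $\Psi[\omega,c]$ is regular near $u_0$. Composing it with our chart, we may assume that $\omega=\Omega$ is constant.

By \eqref{forms}, the constant forms $\omega_s$ now depend smoothly on $s$ in norm. Let $b$ be their derivative at $s=0$. It is a bounded skew form, and
$$
b(u,v)=\Omega(Au,v)+\Omega(u,Av)\qquad\text{for }u,v\in\dom A.
$$
Define a bounded operator $B$ by $\Omega(Bu,v)=\frac12b(u,v)$. Then $\Omega(Bu,v)+\Omega(u,Bv)=b(u,v)$, and so $e^{t(A-B)}$ preserves $\Omega$. The nonlinearity of our chart is $f=\partial_sH_s|_{s=0}$. Differentiating $H_s^*\omega_s=\Omega$ at $s=0$ gives ${\mathcal L}_f\Omega=-b$. Hence ${\mathcal L}_{f+B}\Omega=0$, and by the Poincar\'e lemma $f+B=X_h$ on a ball around $u_0$. The pair $(A-B,f+B)$ has the required properties.
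\end{proof}

We conclude with a word on the scope of these results. They take a flow as given and do not prove well-posedness of any equation. The maps $\Phi$ and $f$ of Theorem \ref{global} are smooth, but we do not claim that they are bounded on bounded sets or that they respect further symmetries of the flow. In the classes $C^k$ with $k$ finite or $k=\omega$, and in the symplectic category, we have obtained the normal form only locally.

\end{document}
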